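# False discovery rates under an empirical null of unknown shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** An empirical null is learned from the same observations that it is used to test. Existing guarantees for this practice rely on a parametric null, a symmetric null with one-sided signals, or a separate null sample. We show that in the signal-plus-noise model it is enough for the noise to be log-concave. Its centre, scale and shape may be unknown, and the signals may be dense, of both signs, and never exactly zero. We define an empirical null whose local false discovery rate always bounds the posterior probability of a sign error relative to the median signal. A step-up procedure based on it controls the directional false discovery rate at every sample size. For any log-concave noise and any $o(n)$ non-zero signals, its one-sided version asymptotically finds as large a fraction of the signals as the Benjamini–Hochberg oracle that knows the noise and uses a slightly smaller level. Under Gaussian noise with sparsity rate $\rho_n$, a valid procedure can reproduce all of the two-sided oracle's discoveries if and only if $\log(1/\rho_n)/\sqrt{\log n}\to\infty$.

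## 1 Introduction

The usual starting point for large-scale testing is the structural model
$$X\sim P,\qquad \varepsilon\sim g,\qquad Y=X+\varepsilon, \tag{1}$$
in which the signal $X$ and the noise $\varepsilon$ are independent. Write $f$ for the density of $Y$. When $g$ is the standard normal density $\phi$ and $P$ is symmetric, Xiang, Ignatiadis and McCullagh (2024) showed that methods built on the zero assumption estimate the complementary local activity rate
$$\operatorname{clar}(y)=\frac{(1-\rho)\phi(y)}{f(y)},\qquad \rho=\int(1-e^{-x^2/2})\,P(dx). \tag{2}$$
Here $\rho$ is the sparsity rate of McCullagh and Polson (2018). They also showed that clar dominates the local false sign rate of Stephens (2017).

In applications $g$ is seldom known. Efron (2004) proposed fitting a null to the bulk of the data and extrapolating it into the tails. Xiang et al. (2024) leave open what such an *empirical null* means probabilistically. Behind that question is a practical one: when can discoveries made with a learned null be trusted, and what does learning it cost?

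The answers that we know of rest on one of three assumptions. The first is a null of known shape, usually Gaussian (Jin and Cai, 2007; Carpentier et al., 2021; Roquain and Verzelen, 2022; Kotekal and Gao, 2024). The second is a symmetric null with signals on one side, so that one tail can calibrate the other (Barber and Candès, 2015; Arias-Castro and Chen, 2017; Xiang et al., 2026). The third is a separate sample from the null (Mary and Roquain, 2022). We replace all three by the following.

**Assumption 1.1.** The noise density $g$ is log-concave and otherwise unknown.

A constant can be moved freely between $X$ and $\varepsilon$, so signals must be compared with a typical signal. Fix a median $\mu$ of $P$, so that $P(X\ge\mu)\ge1/2$ and $P(X\le\mu)\ge1/2$. A *discovery* is a claim that $X>\mu$ or that $X<\mu$. If most signals are exactly zero, then $\mu=0$, and the false discoveries are the type I errors together with the sign errors.

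The results are arranged as follows.

- Section 2 defines an empirical null from the law of $Y$ alone. Its local false discovery rate bounds $P(X\le\mu\mid Y=y)$ for every $P$ and every log-concave $g$. In Gaussian sparse limits such as the Cauchy family, it is asymptotically equal to clar.
- Section 3 gives a procedure that controls the false discovery rate for every $n$, every log-concave $g$ and every signal vector (Theorem 3.1).
- Section 4.1 shows that this procedure asymptotically finds as large a fraction of the signals as the oracle, over the whole sparse range (Theorem 4.1).
- Section 4.2 determines exactly when a valid procedure can make every discovery of the Gaussian oracle (Theorem 4.2). The boundary is at sparsity rates of order $\exp(-C\sqrt{\log n})$.

The aim is to establish what can be achieved. The constants in the procedure are chosen to keep the proofs short and are not tuned for practice.

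## 2 An empirical null without a parametric family

Let $\bar G$ and $\bar F$ be the survival functions of $\varepsilon$ and $Y$. We use the standard fact that a log-concave density has a log-concave survival function (Bagnoli and Bergstrom, 2005). Statements are made for the upper tail. Those for the lower tail follow by changing signs.

### 2.1 Extrapolating the tail

A log-concave tail can be bounded by exponential extrapolation from two points, an idea used for tolerance limits by Hanson and Koopmans (1964) and Barlow and Proschan (1966). Here we observe $\bar F$ instead of $\bar G$, and negative signals can make $\bar F$ fall faster than $\bar G$. The next lemma limits this effect uniformly in $P$.

**Definition 2.1.** A triple $(b,\ell,\lambda)$ with $\ell,\lambda>0$ is a *window* if
$$\bar F(b-\ell)\ge(2+e^{\lambda\ell})\,\bar F(b).$$

**Lemma 2.2.** *For every window and every $x\le\mu$,*
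$$\bar G(y-x)\le e^{-\lambda(y-u)}\,\bar G(u-x)\qquad(y\ge b+\ell,\ \ b\le u\le y), \tag{3}$$
$$g(y-x)\le\frac{\lambda e^{-\lambda(y-b)}}{1-e^{-\lambda\ell}}\,\bar G(b-x)\qquad(y\ge b+2\ell). \tag{4}$$

*Proof.* Shift the noise so that $\mu=0$. If $\bar G(b+\ell)=0$, both left sides vanish. Otherwise put $\tau=\bar G(b+\ell)/\bar G(b)$. By log-concavity, $\bar G(u+\ell)/\bar G(u)$ is non-increasing in $u$.

For $x\ge-\ell$, this gives $\bar G(b-\ell-x)\le\bar G(b-x)/\tau$. For $x<-\ell$, we have $\bar G(b-\ell-x)\le\bar G(b)$. Since zero is a median,
$$P(X<-\ell)\,\bar G(b)\le P(X\ge0)\,\bar G(b)\le\bar F(b).$$
In particular $\bar F(b)>0$. Integrating over $x$ gives $\bar F(b-\ell)\le(1/\tau+1)\bar F(b)$, and hence
$$1/\tau\ge1+e^{\lambda\ell}. \tag{5}$$
So the chord of the convex function $-\log\bar G$ over $[b,b+\ell]$ has slope at least $\lambda$. Moving both endpoints to the right cannot reduce the slope, which proves (3).

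For (4), put $u=b-x\ge b$. We may assume $\bar G(u)>0$. Let $I_1$ and $I_2$ be the integrals of $g$ over $(u,u+\ell)$ and $(u+\ell,u+2\ell)$. Then $I_1\ge(1-\tau)\bar G(u)$ and $I_2\le\tau\bar G(u)$, so (5) gives $I_2\le e^{-\lambda\ell}I_1$. The function
$$e(z)=\frac{I_1\lambda e^{-\lambda(z-u)}}{1-e^{-\lambda\ell}}$$
has integrals $I_1$ and $e^{-\lambda\ell}I_1$ over the same intervals. Hence $g\ge e$ somewhere in the first interval and $g\le e$ somewhere in the second. Since $\log(g/e)$ is concave, $g\le e$ on $[u+2\ell,\infty)$. Finally, $I_1\le\bar G(u)$. ∎

### 2.2 Probabilistic interpretation

Define the *empirical null* and its local false discovery rate by
$$f_*(y)=\inf\ \bar F(b)\,\frac{\lambda e^{-\lambda(y-b)}}{1-e^{-\lambda\ell}},\qquad \operatorname{lfdr}_*(y)=\min\Big\{1,\frac{f_*(y)}{f(y)}\Big\}. \tag{6}$$
The infimum is over windows with $b+2\ell\le y$, and is infinite if there are none. Every window has $\bar F(b)<1/3$, so $\operatorname{lfdr}_*=1$ throughout the centre of the distribution. A zero assumption thus holds by construction.

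**Theorem 2.3.** *For every $P$, every log-concave $g$ and every $y$ with $f(y)>0$,*
$$P(X\le\mu\mid Y=y)\le\operatorname{lfdr}_*(y).$$
*If $g=\phi$ and $P$ is symmetric about zero, then also $\operatorname{clar}(y)\le\operatorname{lfdr}_*(y)$.*

*Proof.* For the first claim, integrate (4) over $x\le\mu$ and divide by $f(y)$. In the symmetric Gaussian case every window has $b>0$, so
$$\bar F(b)=\tfrac12\int\{\bar\Phi(b-x)+\bar\Phi(b+x)\}\,P(dx)\ge\bar\Phi(b).$$
Now (4) with $x=\mu=0$ gives $f_*\ge\phi$. Since $\operatorname{clar}\le1$, the second claim follows. ∎

The theorem yields an activity indicator $\mathcal A$. Write $s(y)=P(X\le\mu\mid Y=y)$. Set $\mathcal A=0$ whenever $X\le\mu$, and otherwise set $\mathcal A=0$ with probability $\{\operatorname{lfdr}_*(Y)-s(Y)\}/\{1-s(Y)\}$. Then $P(\mathcal A=0\mid Y)=\operatorname{lfdr}_*(Y)$, and every active signal exceeds the median signal.

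### 2.3 Agreement with clar in the sparse limit

Following McCullagh and Polson (2018), a family of signal distributions with $\rho\to0$ has *exceedance measure* $H$ if $\rho^{-1}\int w\,dP\to\int w\,dH$ for every bounded continuous $w$ with $w(x)/x^2$ bounded.

**Theorem 2.4.** *Let $g=\phi$, and let $P$ run through a symmetric family whose exceedance measure has unbounded support. Let $y\to\infty$ in such a way that $\operatorname{clar}(y)$ stays bounded away from zero and $\bar F(y)\le e^{o(y)}\phi(y)$. Then*
$$\operatorname{lfdr}_*(y)/\operatorname{clar}(y)\to1.$$

The proof is in Appendix A.1. The condition on $\bar F$ follows from the one on clar for the sparse Cauchy, Student and Dirac–Cauchy families. In these families $P(X>x)\le C(1+x)p(x)$ for $x\ge0$, where $p$ is the density of the continuous part. Conditioning on $\varepsilon$ gives $\bar F(y)\le2\bar\Phi(y)+C(1+2y)f(y)$.

Efron's Gaussian empirical null has the same limit. With a shrinking central interval, his central matching method replaces $\log f$ by its quadratic expansion at zero. The resulting local false discovery rate is $\operatorname{clar}(y)e^{vy^2/2}$, where $v=\operatorname{Var}(X\mid Y=0)\le2\rho/(1-\rho)$. The proof of Theorem 2.4 shows that $\rho y^2\to0$. In this regime, therefore, the theoretical null, the Gaussian empirical null and (6) all describe the same probability of inactivity.

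## 3 False discovery rate control in finite samples

We now observe $Y_i=x_i+\varepsilon_i$ for $i=1,\dots,n$, with $x\in\mathbb R^n$ fixed and the $\varepsilon_i$ independent with density $g$. Random signals are covered by conditioning. Take $P$ to be the empirical distribution of the $x_i$, so that $n\bar F(u)$ is the expected number of observations above $u$.

Suppose a procedure makes $R$ discoveries, of which $V$ are false. Call it *valid at level $\alpha$* if $E\{V/\max(R,1)\}\le\alpha$ for every log-concave $g$, every $x$ and every median $\mu$ of $x$.

Fix $\alpha\in(0,1)$, a tolerance $\eta\in(0,1/4]$, and the number $d\in\{1,2\}$ of tails to be tested. Put
$$\beta=\frac{e^{-2\eta}\alpha}{d},\qquad\kappa=\frac{\beta\eta^2}{3},\qquad m=\Big\lceil\frac1\kappa\log\frac{8}{\alpha\eta\kappa}\Big\rceil .$$
Let $Y_{[j]}$ be the $j$th largest observation, and let $\mathcal J=\{m,2m,4m,\dots\}\cap[1,n/2]$. Each pair $j,j'\in\mathcal J$ with $j'\ge8j$ defines an estimated window
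$$b=Y_{[j]},\qquad\ell=Y_{[j]}-Y_{[j']},\qquad\lambda=\ell^{-1}\log\big(e^{-2\eta}j'/j-2\big).$$
Note that $\lambda\ell>1$. If there is no such pair, make no discoveries. Otherwise define thresholds by minimizing over all pairs:
$$t_r=\min\Big[b+\max\Big\{\ell,\ \frac1\lambda\log\frac{e^\eta j}{\beta r}\Big\}\Big]\qquad(m\le r\le n), \tag{7}$$
$$t_r=\min\Big[\max\{t_m,\ b+\ell\}+\frac1\lambda\log\frac mr\Big]\qquad(1\le r<m). \tag{8}$$
These are non-increasing in $r$. If $d=2$, obtain lower thresholds $s_r$ by applying the same construction to $-Y$ and changing sign. If $d=1$, put $s_r=-\infty$.

Let $N_r$ be the number of observations above $t_r$ or below $s_r$. Let $R$ be the largest $r$ with $N_r\ge r$, or zero if there is none. If $R\ge1$, declare $x_i>\mu$ when $Y_i>t_R$, and $x_i<\mu$ when $Y_i<s_R$. By maximality of $R$, there are exactly $R$ discoveries.

**Theorem 3.1.** *This procedure is valid at level $\alpha$ for every $n$.*

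*Proof.* Let $V_r$ count the observations above $t_r$ with $x_i\le\mu$, together with those below $s_r$ with $x_i\ge\mu$. We handle $R\ge m$ by concentration. For $R<m$ we use a leave-one-out argument (Benjamini and Yekutieli, 2001), applied conditionally on exceeding a threshold as in Zhao, Small and Su (2019).

*Step 1: a good event.* Let $\mathcal E_1$ be the event that
$$e^{-\eta}j\le n\bar F(Y_{[j]})\le e^\eta j\qquad\text{for all }j\in\mathcal J.$$
Put $A(u)=\sum_{i:x_i\le\mu}\bar G(u-x_i)$ and $u_r=\inf\{u:A(u)\le\beta r\}$. Let $\mathcal E_2$ be the event that
$$\#\{i:x_i\le\mu,\ Y_i>u_r\}\le e^\eta\beta r\qquad\text{for all }r\ge m.$$
When $d=2$, both events include their lower-tail counterparts.

For a sum $S$ of independent Bernoulli variables, Chernoff's bounds give $\Pr(S\ge e^\eta v)\le e^{-v\eta^2/2}$ if $ES\le v$, and $\Pr(S\le v)\le e^{-v\eta^2/2}$ if $ES\ge e^\eta v$. Apply these to the counts above the fixed points where $n\bar F=e^{\pm\eta}j$, and to the counts in $\mathcal E_2$. Each inequality indexed by $j$ fails with probability at most $e^{-\kappa j}$, and each one indexed by $r$ with probability at most $e^{-\kappa r}$. Since $\kappa\le1/48$,
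$$\Pr\{(\mathcal E_1\cap\mathcal E_2)^c\}\le6\sum_{r\ge m}e^{-\kappa r}\le\frac{7e^{-\kappa m}}\kappa\le\frac{7\alpha\eta}8\le\alpha(1-e^{-\eta}). \tag{9}$$

*Step 2: many discoveries.* On $\mathcal E_1$, every estimated window satisfies Definition 2.1. For $r\ge m$, apply (3) with $u=b$ to the pair attaining the minimum in (7):
$$A(t_r)\le n\bar F(b)\,e^{-\lambda(t_r-b)}\le\beta r.$$
Thus $t_r\ge u_r$. On $\mathcal E_1\cap\mathcal E_2$ it follows that
$$V_r\le d\,e^\eta\beta r=e^{-\eta}\alpha r\qquad(r\ge m). \tag{10}$$

*Step 3: few discoveries.* On $\mathcal E_1$, (3) and (8) give
$$\bar G(t_r-x_i)\le\frac rm\,\bar G(t_m-x_i)\qquad(r<m,\ x_i\le\mu). \tag{11}$$
Let $\mathcal F$ be generated by the index sets of the $m-1$ largest and the $m-1$ smallest observations, and by the values of all the others. The thresholds and $\mathcal E_1$ are $\mathcal F$-measurable. Given $\mathcal F$, the extreme observations are independent, and each upper one has the law of $x_i+\varepsilon$ conditioned to exceed $Y_{[m]}$.

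If $R<m$, then $N_m<m$, so $t_m\ge Y_{[m]}$ and only extreme observations can exceed $t_m$. Fix an upper extreme index $i$ with $x_i\le\mu$. Let $R_i$ be the value of $R$ obtained with the same thresholds when $Y_i$ is replaced by $+\infty$. Then $R_i\ge\max(R,1)$, and $R_i=R$ if $i$ is discovered. Also, $R_i$ is measurable with respect to $\mathcal F_i=\sigma(\mathcal F,Y_{-i})$. On $\mathcal E_1$, (11) gives
$$\begin{aligned}
E\Big[\frac{1\{i\text{ discovered},\,R<m\}}{\max(R,1)}\Bigm|\mathcal F_i\Big]
&\le\frac{1\{R_i<m\}}{R_i}\Pr(Y_i>t_{R_i}\mid\mathcal F_i)\\
&\le\frac{1\{R_i<m\}}{m}\Pr(Y_i>t_m\mid\mathcal F_i)\\
&\le\frac1m\Pr(Y_i>t_m,\ R<m\mid\mathcal F_i).
\end{aligned}$$
Sum over these $i$ and over their lower-tail counterparts to obtain
$$E\big[V/\max(R,1);\ R<m,\ \mathcal E_1\big]\le E\big[V_m/m;\ R<m,\ \mathcal E_1\big]. \tag{12}$$

*Step 4: conclusion.* Put $R'=\max(R,m)$. Let $W=V_{R'}/R'$ on $\mathcal E_1$, and $W=1$ elsewhere. By (12), the false discovery rate is at most $EW$. We always have $W\le1$, and (10) gives $W\le e^{-\eta}\alpha$ on $\mathcal E_1\cap\mathcal E_2$. By (9), $EW\le\alpha$. ∎

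## 4 The price of not knowing the null

As in Roquain and Verzelen (2022), the benchmark is the procedure of Benjamini and Hochberg (1995), run with the true noise distribution at a level $\alpha'$ slightly below $\alpha$. This *oracle* uses the p-values $\bar G(Y_i)$ if $d=1$, and $2\min\{\bar G(Y_i),1-\bar G(Y_i)\}$ if $d=2$. It gives each discovery the sign of the tail in which it lies.

Write $D^\circ$ for the oracle's set of signed discoveries, and $D$ for that of the procedure being assessed. Let $S^\circ$ and $S$ be the numbers of correct discoveries.

### 4.1 The fraction of signals found

The function $Q(s)=\bar G^{-1}(e^{-s})$ is increasing and concave. Let $Q'$ be its right derivative. Call the upper tail *regular* if $Q'(s+1)/Q'(s)\to1$ as $s\to\infty$, and *light* if $Q'(s)\to0$. Since $Q'$ is monotone, every log-concave tail is regular or light. Gaussian tails are both, Laplace and logistic tails are regular, and bounded tails are light.

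**Theorem 4.1.** *Fix a log-concave $g$. If $d=2$, suppose that its two tails are both regular or both light. Let $\alpha'=e^{-8\eta}\alpha$ and $1\le k=o(n)$. Uniformly over all $x$ with $k$ non-zero entries, the procedure of Section 3 satisfies*
$$E\,(S^\circ-S)_+/k\to0.$$
*If the tails tested are regular, then also $\Pr(|D^\circ|\ge\xi k,\ D^\circ\not\subset D)\to0$ uniformly, for every $\xi>0$.*

The proof is in Appendix A.3. The sizes and signs of the signals are unrestricted, $k$ may stay bounded, and the procedure does not use $k$. The condition for $d=2$ holds for every symmetric $g$. In the remaining cases, such as gamma noise, one can run the two one-sided procedures at level $\alpha/2$ each. Their union is valid and matches an oracle that splits its level in the same way.

### 4.2 A sharp sparsity boundary

Theorem 4.1 says little when only a vanishing fraction of the signals can be found, and nothing when no signal is exactly zero. A stronger requirement, meaningful in both situations, is to make every discovery that the oracle makes. Let
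$$\Theta(\rho_n)=\Big\{x\in\mathbb R^n:\ \frac1n\sum_{i=1}^n(1-e^{-x_i^2/2})\le\rho_n\Big\}.$$
This class contains every vector with at most $n\rho_n$ non-zero entries, as well as vectors with no zero entries.

**Theorem 4.2.** *Let the true noise be standard normal, let $d=2$, and let $\rho_n\in(0,1)$. The following are equivalent.*

1. $\log(1/\rho_n)/\sqrt{\log n}\to\infty$.
2. *For every $\alpha'<\alpha$, there is a sequence of procedures, valid at level $\alpha$ over all log-concave noise, such that*
$$\inf_{x\in\Theta(\rho_n)}\Pr(D^\circ\subset D)\to1.$$

*When these hold, the procedure of Section 3 succeeds for any $\eta$ with $e^{-8\eta}\alpha\ge\alpha'$.*

The two directions are proved in Appendices A.4 and A.5. Condition 1 covers every polynomial rate $\rho_n=n^{-c}$. In that range, an analyst who assumes only log-concavity gives up none of the discoveries of one who knows that the noise is $\mathrm N(0,1)$, apart from an arbitrarily small change of level.

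The boundary has a simple explanation. Observations from the null reach about $y=\sqrt{2\log n}$. A fraction $\rho$ of signals of fixed size $a$ changes the density there by a relative amount of order $\rho e^{ay}$. Under condition 1 this is negligible for every $a$, so only large signals matter, and they bend $\log f$ upward in a way that log-concave noise cannot. When condition 1 fails, bounded signals matter, and some of them can be reassigned to the noise without destroying its log-concavity.

## 5 Discussion

**On the shape constraint:** Some restriction on the tails is necessary. Suppose the noise were only known to be symmetric and unimodal. If $P$ is symmetric and unimodal, then so is $\phi*P$, and the data could be pure noise. A procedure controlling the false discovery rate would then make no discovery with probability at least $1-\alpha$, however large the signals. Theorem 3.1 also holds conditionally on any latent variable given which its assumptions are met. In particular it covers a random shift and scale shared by all observations, and hence positively equicorrelated Gaussian noise. It does not cover general dependence or unequal unknown variances.

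**On the constants:** For $\alpha=0.1$, $\eta=1/4$ and $d=2$, the rank $m$ is about $2\times10^4$, and the procedure makes no discoveries unless $n\ge16m$. Validity is exact at every $n$, but the power statements are asymptotic. Use at moderate sample sizes would require sharper confidence bounds.

**Relation to earlier work:** The closest result is that of Roquain and Verzelen (2022). For a Gaussian null with unknown mean and variance, they locate the boundary for mimicking the oracle at $n/\log n$ non-null observations. Their alternatives are arbitrary and their null family has two parameters. Here the alternatives are shifts and the null family is infinite-dimensional, so neither result implies the other. Our lower bound follows their strategy of giving one data distribution two explanations.

Arias-Castro and Jiang (2021) estimate the largest log-concave component of a mixture. Their target is that component and its weight, whereas (6) is built to bound an error probability pointwise. The thresholds (7) are conservative versions of the extreme quantile estimator of Weissman (1978). Related tail fits are used for outlier detection by Bhattacharya and Beirlant (2019).

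One question remains on the boundary itself. When $\log(1/\rho_n)\sim C\sqrt{\log n}$, what is the largest level $\alpha'$ at which the oracle's discoveries can still be reproduced?

## A Appendix

Uniform statements are proved along an arbitrary sequence of signal vectors. The phrase "with high probability" means with probability tending to one.

### A.1 Gaussian tails and the sparse limit

**Lemma A.1.** *Let $g=\phi$. Consider signal distributions with sparsity rates $\rho_n$, and points $y_n\to\infty$. Suppose that $\rho_ne^{Cy_n}\to0$ for every $C$, and that $\bar F(y_n)=O\{\bar\Phi(y_n)\}$. Then, for every $\xi>0$, $\bar F(y)/\bar\Phi(y)\to1$ uniformly in $0\le y\le y_n-\xi$.*

*Proof.* Put $T_x(y)=\bar\Phi(y-x)/\bar\Phi(y)$ and fix $C\ge1$. The normal hazard $h=\phi/\bar\Phi$ is increasing and satisfies $u\le h(u)\le\max(u,0)+1$.

For $|x|\le C$ we have $|\log T_x(y)|\le|x|(y_n+C+1)$. By convexity of the exponential,
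$$|T_x(y)-1|\le\min(|x|,1)\,e^{C(y_n+C+1)}.$$
The same bound holds for $x<-C$, because then $0\le T_x\le1$.

For $x>C$, the function $T_x$ is increasing and at least one. Its logarithmic derivative $h(y)-h(y-x)$ is at least $C-1$ when $y\ge C$. For large $n$, therefore,
$$|T_x(y)-1|\le T_x(y_n-\xi)\le e^{-(C-1)\xi}\,T_x(y_n).$$

Integrate over $x$, using $\min(x^2,1)\le3(1-e^{-x^2/2})$ and the Cauchy–Schwarz inequality:
$$\Big|\frac{\bar F(y)}{\bar\Phi(y)}-1\Big|\le\sqrt{3\rho_n}\,e^{C(y_n+C+1)}+e^{-(C-1)\xi}\,\frac{\bar F(y_n)}{\bar\Phi(y_n)}.$$
Let $n\to\infty$ and then $C\to\infty$. ∎

*Proof of Theorem 2.4.* By hypothesis, the ratio
$$f(y)/\phi(y)=\int\cosh(xy)\,e^{-x^2/2}\,P(dx)$$
is bounded. For $C>0$, take $w(x)=e^{-x^2/2}\min\{(|x|-C)_+,1\}$. The ratio is at least $\cosh(Cy)\int w\,dP$, and $\int w\,dH>0$. Thus $\rho e^{Cy}$ is bounded for every $C$, and consequently tends to zero for every $C$.

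Fix $\xi>0$. Since $f/\phi$ is increasing on $[0,\infty)$,
$$\bar F(y-\xi)\le\frac{f(y)}{\phi(y)}\,\bar\Phi(y-\xi)+\bar F(y)=O\{\bar\Phi(y-\xi)\}.$$
Lemma A.1, applied at $y-\xi$, gives $\bar F\sim\bar\Phi$ at $y-2\xi$ and at $y-3\xi$.

Take $b=y-2\xi$ and $\ell=\xi$, and choose $\lambda$ to give equality in Definition 2.1. Since $\bar\Phi(u)\sim\phi(u)/u$, we have $\lambda=y-5\xi/2+o(1)$. Hence
$$f_*(y)\le\{1+o(1)\}\,\phi(y-2\xi)\,e^{-2\xi\lambda}=\{1+o(1)\}\,e^{3\xi^2}\phi(y).$$
Letting $\xi\to0$ gives the upper bound. Theorem 2.3 gives the lower bound. ∎

### A.2 Accuracy of the thresholds

Define $q(v)$ by $n\bar G\{q(v)\}=v$. With $\alpha'=e^{-8\eta}\alpha$, the oracle is the step-up rule with upper thresholds
$$t_r^\circ=q(\alpha'r/d)=q(e^{-6\eta}\beta r)$$
and the corresponding lower thresholds $s_r^\circ$. Let $N_r^\circ$ be the number of observations beyond them, and put $R^\circ=|D^\circ|$. If $t_r\le t_r^\circ$ and $s_r\ge s_r^\circ$ at $r=R^\circ$, then $N_r\ge r$, so $R\ge R^\circ$ and $D^\circ\subset D$.

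We use two further facts. First, Chebyshev's inequality gives $n\bar F(Y_{[j]})/j\to1$ in probability whenever $j\to\infty$ and $j\le n/2$. Second, with $r'=\max(r,m)$, (7) and (8) imply that for every pair $(j,j')$,
$$t_r\le b+\max\Big\{\ell,\ \frac1\lambda\log\frac{e^\eta j}{\beta r'}\Big\}+\frac1\lambda\log\frac{r'}r. \tag{13}$$

**Lemma A.2.** *Let $K\ge m$, $c$, $\sigma>0$ and $L$ depend on $n$, with $L\to\infty$ through powers of two. Suppose that*
$$n\bar G(c-\sigma z)\sim Ke^z\quad(|z|\le4\log L),\qquad n\bar F(c-\sigma z)\sim Ke^z\quad(\log L\le z\le4\log L),$$
*uniformly in the stated ranges. Let $\delta_n=o(\log L)$. With high probability, $t_r\le t_r^\circ$ for all $r\ge1$ with $|\log(r/K)|\le\delta_n$.*

*Proof.* Since $\bar F\le1$, we have $KL^4=O(n)$. For large $n$ we may therefore choose $j\in\mathcal J\cap[KL^2,2KL^2)$ and $j'=Lj\in\mathcal J$. By the hypothesis on $\bar F$ and monotonicity,
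$$b=c-\sigma\{\log(j/K)+o_P(1)\},\qquad\ell=\sigma\{\log L+o_P(1)\}.$$
Also $\lambda\ell=\log L-2\eta+o(1)$, so
$$\frac1\lambda=\sigma\Big\{1+\frac{2\eta+o_P(1)}{\log L}\Big\}.$$
Uniformly for $r$ in the stated range, both $\log\{e^\eta j/(\beta r)\}$ and $\log\{e^\eta j/(\beta r')\}$ equal $\{2+o(1)\}\log L$. The second term of the maximum in (13) is therefore the larger, and
$$t_r\le b+\frac1\lambda\log\frac{e^\eta j}{\beta r}=c+\sigma\Big\{\log\frac K{\beta r}+5\eta+o_P(1)\Big\}.$$
The hypothesis on $\bar G$ gives $t_r^\circ=c+\sigma[\log\{K/(\beta r)\}+6\eta+o(1)]$, which is larger with high probability. ∎

### A.3 Proof of Theorem 4.1

The count $N_r^\circ$ is stochastically at most $k+\operatorname{Bin}(n,\alpha'r/n)$. By Chernoff's bound and a sum over $r>Ck$, $\Pr(R^\circ>Ck)\to0$ as $C\to\infty$, uniformly in $n$ and $x$. Fix $C>1$ and $\xi\in(0,1)$, and put $K=\max(k,m)$. Then $K=o(n)$, $K\le mk$ and $|n\bar F-n\bar G|\le K$.

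*Regular tails.* Put $s=\log(n/K)$, $c=Q(s)$ and $\sigma=Q'(s)$. Regularity and concavity give $Q(s-z)=c-\sigma\{z+o(1)\}$, uniformly for bounded $z$. Equivalently, $n\bar G(c-\sigma z)\sim Ke^z$. This remains uniform for $|z|\le4\log L$ if $L\to\infty$ slowly enough. For $z\ge\log L$, replacing $\bar G$ by $\bar F$ causes a relative error of $O(1/L)$.

Lemma A.2, with $\delta_n=\sqrt{\log L}$, now applies in each tested tail to all $r\in[\xi k,Ck]$. Hence
$$\Pr(\xi k\le R^\circ\le Ck,\ D^\circ\not\subset D)\to0.$$
Letting $C\to\infty$ proves the second assertion. Since $S^\circ\le\min(R^\circ,k)$, letting $\xi\to0$ proves the first.

*Light tails.* By concavity,
$$\zeta_n:=q(K)-q(32LK)\le Q'\Big(\log\frac n{32LK}\Big)\log(32L).$$
Let $L\to\infty$ so slowly that $LK=o(n)$ and $\zeta_n\log L\to0$. Choose $j\in\mathcal J\cap[LK,2LK)$ and $j'=8j$. We have $n\bar F\{q(K)\}\le2K$ and $n\bar F\{q(32LK)\}\ge31LK$. With high probability, therefore,
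$$q(32LK)\le Y_{[j']}<Y_{[j]}\le q(K),$$
and then $1/\lambda\le\ell\le\zeta_n$.

Put $r_1=\lceil\xi k\rceil$. By (13), $t_{r_1}\le q(K)+O(\zeta_n\log L)$ with high probability. On $\{1\le R^\circ\le Ck\}$, the oracle's threshold is at least $q(K)-\zeta_n$ for large $n$. So there is a deterministic interval of length $o(1)$ in each tested tail, outside which every oracle discovery lies beyond $t_{r_1}$ or $s_{r_1}$.

Let $U$ count the observations with non-zero signal in these intervals. A log-concave density is bounded, so $EU=o(k)$. If $S^\circ-U\ge r_1$, then $R\ge r_1$ and $S\ge S^\circ-U$. Otherwise $S^\circ-U<\xi k$. In both cases $S^\circ-S\le U+\xi k$. Take expectations, and let $n\to\infty$, then $C\to\infty$ and $\xi\to0$. ∎

### A.4 Proof that the oracle can be reproduced

Assume condition 1 of Theorem 4.2. Since $D^\circ$ grows with $\alpha'$, it suffices to treat $\alpha'=e^{-8\eta}\alpha$. Put
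$$B(y)=\frac{\sum_i\Pr(|Y_i|>y)}{2n\bar\Phi(y)},$$
and define $\bar y$ by $n\bar\Phi(\bar y)=m$. Let $y_n$ be the first point of $[0,\bar y]$ at which $B=2/\alpha'$, or $\bar y$ if there is none. Then $B(y_n)\le2/\alpha'$. Since $\rho_n\to0$, $B\to1$ uniformly on bounded sets, so $y_n\to\infty$. Since $y_n\le\sqrt{2\log n}$, condition 1 gives $\rho_ne^{Cy_n}\to0$ for every $C$.

Lemma A.1 thus applies to both tails. There is a sequence $\xi_n\to0$, with $\xi_ny_n\to\infty$, such that both tail probabilities are asymptotic to $\bar\Phi(y)$, uniformly on $[0,y_n-\xi_n]$. Take
$$K=n\bar\Phi(y_n)\ge m,\qquad c=y_n,\qquad\sigma=1/y_n,\qquad\delta_n=2\xi_ny_n,$$
and let $L$ be a power of two with $\log L=\sqrt{\xi_n}\,y_n+O(1)$. Because $\log L=o(y_n)$, we have $n\bar\Phi(c-\sigma z)\sim Ke^z$ uniformly for $|z|\le4\log L$. For $z\ge\log L$ and large $n$, we have $c-\sigma z\le y_n-\xi_n$. The hypotheses of Lemma A.2 therefore hold in both tails. It remains to show that, with high probability, either $R^\circ=0$ or $|\log(R^\circ/K)|\le\delta_n$.

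If $r>Ke^{\delta_n}$, then $0\le t_r^\circ\le y_n-\xi_n$ for large $n$. Hence $EN_r^\circ\le\{\alpha'+o(1)\}r$, uniformly in such $r$. Chernoff's bound and a sum over $r$ give $\Pr(R^\circ>Ke^{\delta_n})\to0$.

For the lower bound, there is nothing to prove when $Ke^{-\delta_n}\le1$. Along the remaining indices $K\to\infty$, so $y_n<\bar y$ and $B(y_n)=2/\alpha'$. The number of $|Y_i|$ above $y_n$ then has mean $4K/\alpha'$. With high probability it is at least $r=\lceil2K/\alpha'\rceil$. Since $t_r^\circ\le y_n$, this gives $R^\circ\ge r\ge K$. ∎

### A.5 Proof that the boundary cannot be crossed

Suppose that condition 1 fails, and pass to a subsequence on which $\rho_n\ge\exp(-C\sqrt{\log n})$. We construct one data distribution with two explanations. Put
$$a=\max(C,1),\qquad\gamma=\alpha e^{-a}/a^2,\qquad y_*=\sqrt{2\log n},\qquad\omega(y)=p\,e^{-a^2/2}\cosh(ay),$$
where $p=p_n$ is chosen so that $\omega(y_*)=1/\alpha$. Then $p=O(e^{-ay_*})=o(\rho_n)$.

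Let $X_i$ take the values $0,a,-a$ with probabilities proportional to $1,p/2,p/2$. Define $X_i'$ in the same way with $\gamma p$ in place of $p$. Let $Z_i$ be standard normal, with all variables independent, and put
$$Y_i=X_i+X_i'+Z_i.$$

*First explanation.* The signals are $X_i+X_i'$ and the noise is Gaussian. The expected fraction of non-zero signals is at most $2p$. By Markov's inequality, the signal vector lies in $\Theta(\rho_n)$ with high probability. Condition 2 would therefore give $D^\circ\subset D$ with high probability.

*Second explanation.* The signals are $X_i$ and the noise is $X_i'+Z_i$, with density $\tilde g\propto\phi\,(1+\gamma\omega)$. For $|y|\le y_*+1$ we have $\omega(y)\le e^a/\alpha$, and so
$$(\log\tilde g)''(y)=-1+\operatorname{Var}(X'\mid X'+Z=y)\le-1+a^2\gamma\,\omega(y)\le0.$$
Thus $\tilde g$ conditioned on $[-y_*-1,\,y_*+1]$ is log-concave. This conditioning changes the joint law of signals and data, in total variation, by at most
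$$n\Pr(|X'+Z|>y_*+1)=O\{n\phi(y_*+1)\}=o(1).$$
With high probability the median of the $X_i$ is zero. Every valid procedure must therefore satisfy
$$\limsup_n E\,\frac{\#\{i\text{ discovered}:X_i=0\}}{\max(|D|,1)}\le\alpha. \tag{14}$$

*The posterior null probability.* Direct calculation gives, uniformly in $y$,
$$f(y)=\{1+o(1)\}\,\phi(y)\,\Delta\{\omega(y)\},\qquad\Delta(w)=1+(1+\gamma)w+\gamma e^{-a^2}w^2.$$
Consequently $\Pr(X=0\mid Y=y)=\Psi\{\omega(y)\}+o(1)$ uniformly, where $\Psi(w)=(1+\gamma w)/\Delta(w)$. This function is decreasing, because
$$\frac1{\Psi(w)}=1+e^{-a^2}w+\frac{(1-e^{-a^2})\,w}{1+\gamma w}.$$
Let $w_0\in(0,1/\alpha)$ solve $\Delta(w_0)=1/\alpha$. Then $\Psi(w_0)=\alpha(1+\gamma w_0)>\alpha$. We may therefore fix constants $w_1,w_2,\alpha'$ with
$$w_0<w_1<w_2<1/\alpha,\qquad\Psi(w_2)>\alpha,\qquad1/\Delta(w_1)<\alpha'<\alpha.$$

*The contradiction.* For $i=1,2$, let $v_i>0$ solve $\omega(v_i)=w_i$. Then $v_i=y_*+a^{-1}\log(\alpha w_i)+o(1)$. It follows that $n\bar\Phi(v_1)\to\infty$ and $\bar\Phi(v_2)=o\{\bar\Phi(v_1)\}$.

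The number of observations with $|Y_i|>v_1$ has mean at least $\{\Delta(w_1)-o(1)\}\,2n\bar\Phi(v_1)$. With high probability it exceeds $2n\bar\Phi(v_1)/\alpha'$, and the oracle at level $\alpha'$ then discovers all of them. The number with $|Y_i|>v_2$ has mean $O\{n\bar\Phi(v_2)\}$, because $f(y)/\phi(y)=O\{e^{2a(y-v_2)}\}$ for $y\ge v_2$.

Suppose now that $D^\circ\subset D$ with high probability. Then $D$ is non-empty with high probability, and all but an $o_P(1)$ fraction of its members have $|Y_i|\le v_2$. Given the data, each such member has $X_i=0$ with probability at least $\Psi(w_2)-o(1)$. The expectation in (14) is therefore at least $\Psi(w_2)-o(1)$. Since $\Psi(w_2)>\alpha$, this contradicts (14), and condition 2 fails for this $\alpha'$. ∎
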